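\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Monochromatic products in random sets]{A short proof of the threshold
bounds for monochromatic products in random integer sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of integers is product-Schur if each of its $2$-colourings has a
monochromatic solution to $ab=c$. Lid\'on, Mart\'inez, Morris and Ortega proved
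that the threshold for the random set $[n]_p$ to be product-Schur is at least
$n^{-1/9-o(1)}$ and at most $n^{-1/11}$. We give a short proof of this theorem.
For the lower bound we use a single statistic, the number of divisors in the
random set counted with multiplicity, in place of a greedy algorithm and
fourteen cases. The upper bound comes from one five-element pattern. In a
separate section we improve the upper bound to $n^{-1/10}$, which disproves the
conjecture of these authors that the threshold is $n^{-1/11}$.
\end{abstract}

\maketitle

\section{Introduction}

Schur \cite{Schur} proved that if $[n]=\{1,\dots,n\}$ is coloured with a fixed
number of colours and $n$ is large, then some colour class contains a solution
to $a+b=c$. Rado \cite{Rado} later determined all the homogeneous linear systems
with this property. Schur's theorem, applied to the exponents of the powers of
$2$, also gives a monochromatic solution to $ab=c$ with $a,b>1$. This paper is
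about how sparse a random set can be while still forcing such a solution.

\subsection{Random sets of integers}
Let $[n]_p$ contain each element of $[n]$ independently with probability
$p=p(n)$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its
probability tends to $1$ as $n\to\infty$. Graham, R\"odl and Ruci\'nski
\cite{GRR} showed that $n^{-1/2}$ is the threshold for every $2$-colouring of
$[n]_p$ to have a monochromatic sum. The thresholds for Rado's systems were
determined by R\"odl and Ruci\'nski \cite{RR} and by Friedgut, R\"odl and
Schacht \cite{FRS}.

\subsection{Monochromatic products}
A set $S\subseteq\NN$ is \emph{product-Schur} if every $2$-colouring of $S$ has
a \emph{monochromatic product}, that is, elements $a,b,c$ of one colour with
$ab=c$. We allow $a=b$. Mattos, Mergoni Cecchelli and Parczyk \cite{MMP} found
the threshold for $[n]_p\setminus\{1\}$ to contain a product, and asked when the
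random set becomes product-Schur. Lid\'on, Mart\'inez, Morris and Ortega
obtained the following bounds.

\begin{theorem}[{\cite[Theorem 1.2]{LMMO}}]\label{thm:main}
As $n\to\infty$,
\[
\Pr\big([n]_p\text{ is product-Schur}\big)\longrightarrow
\begin{cases}
0&\text{if }p\le n^{-1/9-o(1)},\\
1&\text{if }p=\omega(n^{-1/11}).
\end{cases}
\]
\end{theorem}

We call the two halves the (0)-statement and the (1)-statement. Our purpose is
to give a short proof of both. It uses no outside result except the divisor
bound, and it also recovers the explicit error term and the non-degenerate form
of the (1)-statement given in \cite{LMMO}.

Most of the work in \cite{LMMO} goes into the (0)-statement. The set is coloured
greedily, a failure of the algorithm yields a tuple of twelve integers, and the
possible coincidences among these integers are treated in fourteen cases. We
instead give each integer a \emph{weight}, which counts its divisors in the
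random set with multiplicity. A.a.s.\ no weight exceeds $8$, and any set with
this property has an explicit colouring with no monochromatic product. The
multiplicities absorb the coincidences, so there is no need to classify them.
Several ingredients come from earlier work. The nine-element obstruction behind
the exponent $1/9$ was identified in \cite{LMMO}, and the principle that a
repeated factor is paid for by a smaller count appears in
\cite[Corollary 2.9]{LMMO}. Union bounds over the divisors of an integer are
used in both \cite{LMMO} and \cite{MMP}.

For the (1)-statement we keep the strategy of \cite{LMMO}, which is to find a
bounded product-Schur set in a few rounds of exposure. Their fourteen-element
pattern extends one of Arag\~ao, Chapman, Ortega and Souza
\cite[Lemma 3.1]{ACOS}, and is checked by following four chains of forced
colours. We use one five-element pattern, which needs no case distinction. One
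instance of it is part of the pattern in \cite{LMMO}, and a similar forcing
argument occurs in the proof of \cite[Theorem 1.2]{MMP}.

\subsection{A better upper bound}
Conjecture 5.1 of \cite{LMMO} states that the threshold is $n^{-1/11}$. With a
little more work, our argument for the (1)-statement shows that this is false.

\begin{theorem}\label{thm:ten}
If $p=\omega(n^{-1/10})$, then $[n]_p$ is a.a.s.\ product-Schur.
\end{theorem}

\subsection*{Organisation}
Sections \ref{sec:zero} and \ref{sec:one} contain the whole proof of Theorem
\ref{thm:main}. Theorem \ref{thm:ten} is proved in Section \ref{sec:ten}, and
Section \ref{sec:conclude} discusses the remaining gap.

\subsection*{Notation}
For integers $s\ge2$ and $m\ge1$, let $\nu_s(m)$ be the largest $k\ge0$ with
$s^k\mid m$. Here $s$ need not be prime. Let $d(m)$ be the number of divisors of
$m$, and let $D(n)=\max_{m\le n}d(m)$. The divisor bound states that
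$D(n)=n^{o(1)}$ \cite[Theorem 315]{HW}. A \emph{dilate} of $F\subseteq\NN$ is a
set $xF=\{xf:f\in F\}$ with $x\in\NN$. Intervals are intervals of integers, and
$n$ is always assumed to be large.

\section{The (0)-statement for two colours}\label{sec:zero}

By the divisor bound, the following theorem implies the (0)-statement. It
includes \cite[Theorem 2.1]{LMMO}, where the hypothesis is
$p\le n^{-1/9}D(n)^{-100}$.

\begin{theorem}\label{thm:zero}
If $p=o\big(n^{-1/9}D(n)^{-9}\big)$, then a.a.s.\ $[n]_p$ is not product-Schur.
\end{theorem}

\begin{definition}
Given $S\subseteq\NN\setminus\{1\}$, the \emph{weight} of $m\in\NN$ is
\[
W(m)=\sum_{s\in S}\nu_s(m).
\]
\end{definition}

Elements of $S$ have weight at least $1$, and $W(a)\le W(b)$ whenever $a\mid b$.
Since $\nu_s(ab)\ge\nu_s(a)+\nu_s(b)$ for every $s$, we have
\begin{equation}\label{eq:super}
W(ab)\ge W(a)+W(b)+\sum_{s\in S:\ s\nmid a,\ s\nmid b}\nu_s(ab).
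\end{equation}
In particular, the term $s=ab$ gives
\begin{equation}\label{eq:plus}
W(ab)\ge W(a)+W(b)+1\qquad\text{whenever }a,b,ab\in S.
\end{equation}

\begin{lemma}\label{lem:colour}
If every element of $S\subseteq\NN\setminus\{1\}$ has weight at most $8$, then
$S$ is not product-Schur.
\end{lemma}

\begin{proof}
Call an element of $S$ \emph{light} if its weight is at most $2$, and
\emph{heavy} otherwise. Colour an element red if it is light or is a product of
two (possibly equal) heavy elements. Colour the rest blue. Blue elements are
heavy, so there is no blue product.

Suppose that $x,y,z$ are red and $xy=z$. By \eqref{eq:plus}, $z$ is heavy, so
$z=ab$ with $a$ and $b$ heavy. If $x$ were heavy, it too would be a product of
two heavy elements, and \eqref{eq:plus} would give $W(x)\ge7$ and then
$W(z)\ge9$. So $x$ is light, and likewise so is $y$.

If $x\mid a$, then $y=(a/x)b$ is a multiple of the heavy element $b$, which is
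impossible. By symmetry, neither $x$ nor $y$ divides $a$ or $b$, and of course
$z$ does not either. Hence $x,y,z$ all occur in the sum in \eqref{eq:super}.
Together they contribute at least $3$, even when $x=y$, since then
$\nu_x(z)\ge2$. Thus $W(z)\ge3+3+3=9$, a contradiction.
\end{proof}

Theorem \ref{thm:zero} follows at once from Lemma \ref{lem:colour} and the next
proposition.

\begin{proposition}\label{prop:weight}
Let $p=o\big(n^{-1/9}D(n)^{-9}\big)$ and $S=[n]_p$. Then a.a.s.\ $1\notin S$ and
$W(m)\le8$ for all $m\in[n]$.
\end{proposition}

\subsection{Lack of integers of large weight}
A union bound controls the number of \emph{distinct} divisors that an integer
has in $S$. To control multiplicities as well, we split the integer into nine
factors and make the $k$th factor responsible for the divisors of multiplicity
at least $k$.

\begin{lemma}\label{lem:deal}
Every $m\in\NN$ has a factorisation $m=r_1\cdots r_9$ such that, for all
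$s\in\NN$ and $k\in[9]$, if $s^k\mid m$ then $s\mid r_k^9$.
\end{lemma}

\begin{proof}
For each prime $q$, deal the $\nu_q(m)$ factors $q$ of $m$ in turn to
$r_1,r_2,\dots,r_9,r_1,\dots$, always starting with $r_1$. Then
$9\nu_q(r_k)\ge\nu_q(m)-k+1$. If $s^k\mid m$ and $e=\nu_q(s)\ge1$, then
$\nu_q(m)\ge ke\ge e+k-1$, and so $9\nu_q(r_k)\ge e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weight}]
Put $t=n^{1/9}$. We claim that a.a.s.
\begin{equation}\label{eq:event}
\text{for all $j\in[9]$ and all positive integers $r\le t^j$, the number $r^9$
has fewer than $j$ divisors in $S$.}
\end{equation}
Indeed, $d(r^9)\le d(r)^9\le D(n)^9$ for $r\le n$, so \eqref{eq:event} fails
with probability at most
\begin{equation}\label{eq:union}
\sum_{j=1}^9\sum_{r\le t^j}\big(p\,d(r^9)\big)^j
\le\sum_{j=1}^9\big(tpD(n)^9\big)^j=o(1).
\end{equation}

Assume \eqref{eq:event}. The case $j=r=1$ says that $1\notin S$. Suppose that
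$W(m)\ge9$, and let $T_k=\{s\in S:s^k\mid m\}$. Then
\[
|T_1|+\dots+|T_9|=\sum_{s\in S}\min\{\nu_s(m),9\}\ge9,
\]
so there are integers $0\le j_k\le|T_k|$ with $j_1+\dots+j_9=9$. Write
$m=r_1\cdots r_9$ as in Lemma \ref{lem:deal}. Every element of $T_k$ divides
$r_k^9$, so \eqref{eq:event} gives $r_k>t^{j_k}$ whenever $j_k\ge1$. Multiplying
these inequalities, we get $m>t^9=n$.
\end{proof}

\section{The (1)-statement for two colours}\label{sec:one}

Given a $2$-coloured set $S\subseteq\NN\setminus\{1\}$, join $y$ to $sy$ by an
edge whenever $s,y,sy\in S$, and give this edge the colour of $s$. A
monochromatic product is then an edge with the same colour as both of its ends.

\begin{observation}\label{obs:triangle}
Suppose that there is no monochromatic product. If two edges of a triangle have
one colour and the third edge has the other, then the vertex opposite the third
edge has the colour of the third edge.
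\end{observation}

\begin{proof}
Say that the two edges at $y$ are red and the third is blue. If $y$ were red,
then both ends of the blue edge would be blue.
\end{proof}

Our pattern is
\[
F(u,w)=\{1,\,u,\,w,\,uw,\,w^2\}.
\]

\begin{lemma}\label{lem:five}
Let $S\subseteq\NN\setminus\{1\}$ be $2$-coloured, and let $u,v,w\in S$ satisfy
$w=uv$ or $u=vw$. Suppose that $u$ and $v$ have one colour and $w$ has the
other. If $S$ contains a dilate $xF(u,w)$, then there is a monochromatic
product.
\end{lemma}

\begin{proof}
Suppose not. In the triangle $x,ux,wx$, the edges at $ux$ have the colours of
$u$ and $v$, and the third edge has the colour of $w$. By Observation
\ref{obs:triangle}, $ux$ has the colour of $w$. The same argument in the
triangle $wx,uwx,w^2x$ shows that $uwx$ has the colour of $w$. So
$w\cdot ux=uwx$ is monochromatic.
\end{proof}

Dilates are easy to find in a random set.

\begin{lemma}\label{lem:dilate}
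Fix $k\in\NN$ and let $t=t(n)$ satisfy $pt\to\infty$. Let $F$ be a non-empty set
of at most $k$ positive integers with $t^k\max F\le n$. Then with probability
$1-o(1)$, uniformly in $F$, there is $x\in(t^k/2,t^k]$ with $xF\subseteq[n]_p$.
\end{lemma}

\begin{proof}
There are at least $t^k/3$ choices of $x$. Each dilate meets at most $k^2$
dilates, itself included, because $xf=x'f'$ determines $x'$ from $x,f,f'$. We
can therefore greedily choose at least $t^k/(3k^2)$ pairwise disjoint dilates.
These lie in $[n]_p$ independently, each with probability at least $p^k$, so all
of them fail with probability at most $\exp\big(-(pt)^k/(3k^2)\big)=o(1)$.
\end{proof}

\begin{proof}[Proof of the (1)-statement of Theorem \ref{thm:main}]
Put $t=n^{1/11}$ and $S=[n]_p\setminus\{1\}$. We reveal the disjoint intervals
$(t/2,t]$, $(t^2/2,t^3]$ and $(t^5/2,n]$ in turn, and apply Lemma
\ref{lem:dilate} with $k=1$, $2$ and $5$ respectively. A.a.s.\ we find
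\begin{itemize}
\item an element $a\in S\cap(t/2,t]$, by taking $F=\{1\}$;
\item an integer $b\in(t^2/2,t^2]$ with $b,ab\in S$, by taking $F=\{1,a\}$;
\item a dilate in $S$, by a factor larger than $t^5/2$, of each of $F(a,ab)$,
$F(ab,a)$ and $F(ab,b)$.
\end{itemize}
In the last step the three sets have maximum at most $(ab)^2\le t^6$, and
$t^5\cdot t^6=n$.

Now take any $2$-colouring of $S$. If $a,b,ab$ have the same colour, we are
done. Otherwise one of them, $w$, differs in colour from the other two, and
Lemma \ref{lem:five} applies with $(u,v,w)$ equal to $(a,b,ab)$, $(ab,b,a)$ or
$(ab,a,b)$.
\end{proof}

\begin{remark}
The only products used in this proof are $a\cdot b$ with $a<b$, and $s\cdot y$
with $s\le ab<t^5/2<y$. So the monochromatic product can be taken to have
distinct factors, as in \cite[Remark 1.3]{LMMO}.
\end{remark}

\section{A better (1)-statement}\label{sec:ten}

We now prove Theorem \ref{thm:ten}. The saving comes from using two triples
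$a,b,ab$ and $a,c,ac$ with a common element. For $a,b,c\ge2$, let
\[
Q=\{b,\,ab,\,c,\,ac,\,a^2c,\,a^2bc,\,a^3bc\}
\qquad\text{and}\qquad
G=\{1,\,a,\,a^2,\,b,\,ab,\,a^2b,\,c,\,ac\}.
\]

\begin{lemma}\label{lem:ten}
Suppose that $S\subseteq\NN\setminus\{1\}$ contains $\{a\}\cup Q$, and a dilate
of every subset of $G$ with at most five elements. Then $S$ is product-Schur.
\end{lemma}

\begin{proof}
Suppose that $S$ is coloured with no monochromatic product, and that $a$ is red.
Then $b$ and $ab$ are not both red. They are not both blue either, by Lemma
\ref{lem:five} with $(u,v,w)=(ab,b,a)$, since $F(ab,a)\subseteq G$. So $b$ and
$ab$ have different colours.

We claim that $ab$ and $ac$ have the same colour. If not, write
$\{b,c\}=\{g,h\}$ with $ag$ red and $ah$ blue. As $a$ and $ag$ are red, $g$ is
blue. We apply Observation \ref{obs:triangle}.
\begin{itemize}
\item If $h$ is red, take $x\{1,a,g,ag,ah\}\subseteq S$. The triangle $x,ax,ahx$
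makes $ax$ blue, and the triangle $x,gx,agx$ makes $agx$ blue. Then
$g\cdot ax=agx$ is a blue product.
\item If $h$ is blue, take $x\{1,a,ag,h,ah\}\subseteq S$. The triangle
$x,ax,agx$ makes $x$ blue, while the triangle $x,hx,ahx$ makes $x$ red.
\end{itemize}
This proves the claim.

It follows that $a^2bc=ab\cdot ac$ has the colour opposite to that of $ab$,
which is the colour of $b$. Since $b\cdot a^2c=a^2bc$, the elements $ab$, $ac$
and $a^2c$ all have the same colour. This colour is blue, because $a$ is red and
$a\cdot ac=a^2c$. Hence $a^2bc$ is red, so $a^3bc$ is blue, and
$ab\cdot a^2c=a^3bc$ is a blue product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ten}]
Put $t=n^{1/10}$ and $\rho=p/3$, so that $\rho t\to\infty$. We may assume that
$[n]_p$ contains three independent copies $S_1,S_2,S_3$ of $[n]_\rho$. By Lemma
\ref{lem:dilate}, a.a.s.\ there is $a\in S_1\cap(t/2,t]$. Fix such an $a$.

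Let $X$ count the pairs $(b,c)$ with $b\in(t^3/8,t^3/4]$ and $c\in(t^4/2,t^4]$
for which $Q\subseteq S_2$. The seven elements of $Q$ have orders
$t^3,t^4,t^4,t^5,t^6,t^9,t^{10}$ and are at most $n$. Since
$ab\le t^4/4<t^4/2<c$, they range over seven disjoint intervals. Thus
$\EE X=\Theta(t^7\rho^7)\to\infty$. Moreover, the sets $Q$ of two distinct pairs
$(b,c)$ and $(b',c')$ meet only if $b=b'$, $c=c'$ or $bc=b'c'$, and at most one
of these equalities holds. They account for $O(t^{11})$, $O(t^{10})$ and
$O(t^{10})$ choices of the two pairs, and the two sets then share $2$, $3$ and
$2$ elements, respectively. Therefore
\[
\operatorname{Var}X\le\EE X
+O\big(t^{11}\rho^{12}+t^{10}\rho^{11}+t^{10}\rho^{12}\big)
=o\big((\EE X)^2\big).
\]
By Chebyshev's inequality, a.a.s.\ $X>0$. Fix a pair $(b,c)$ counted by $X$.

Finally, $\max G\le t^5$ and $t^5\cdot t^5=n$. By Lemma \ref{lem:dilate} with
$k=5$, a.a.s.\ $S_3\setminus\{1\}$ contains a dilate of each of the boundedly
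many subsets of $G$ with at most five elements. Lemma \ref{lem:ten} now applies
to $[n]_p\setminus\{1\}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

The loss of $n^{o(1)}$ in the (0)-statement can be reduced to a power of
$\log n$ by the same proof. For fixed $K\in\NN$ and $x\ge2$, we have the
classical estimate $\sum_{r\le x}d(r)^K=O\big(x(\log x)^{2^K-1}\big)$; see
\cite[Chapter 1]{IK}. Since $d(r^9)^j\le d(r)^{81}$ for $j\le9$, the left side
of \eqref{eq:union} is $o(1)$ as soon as $p=o\big(n^{-1/9}(\log n)^{-C}\big)$
with $C=2^{81}$.

The threshold for being product-Schur therefore lies between
$n^{-1/9}(\log n)^{-C}$ and $n^{-1/10}$. We have not determined its exponent,
and it would be interesting to know whether Theorem \ref{thm:ten} is sharp.

\end{document}
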